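\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\tor}{\mathcal{I}'}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\bch}{bch}

\begin{document}

\title[The total Johnson homomorphism by counting crossings]
{The total Johnson homomorphism on homology cylinders by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsuji expressed the action of a homology cylinder on the completed group ring of a surface in terms of a Heegaard gluing map and the Goldman Lie algebra. His proof goes through a skein algebra. We give a short proof of the full theorem in which a count of crossings on a two-sheeted surface replaces all of the skein theory.
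\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

\subsection{Background}

A mapping class of a surface with boundary is determined by its effect on paths. The Johnson homomorphisms \cite{Johnson} measure this effect one degree at a time, and Garoufalidis and Levine \cite{GL} extended them to homology cylinders.

Kawazumi and Kuno \cite{KK1,KK2,KK3} and Massuyeau and Turaev \cite{MT} found the logarithm of a Dehn twist in the completed Goldman Lie algebra. This led to a homomorphism $\zeta$ on the Torelli group which contains all the Johnson homomorphisms. In dimension three, Kuno and Massuyeau \cite{KM} computed the first terms of the action of a cylinder obtained by surgery on a knot.

Tsuji \cite{Tsuji} gave a formula valid for every homology cylinder and in every degree. The purpose of this paper is to prove his theorem by elementary means. We fix notation in \S\ref{ss_goldman} and \S\ref{ss_cylinders}. In \S\ref{ss_main} we state the theorem and compare the two proofs.

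\subsection{The Goldman Lie algebra}\label{ss_goldman}

Unless we say otherwise, a surface is compact, connected and oriented, with non-empty boundary. Let $X$ be a surface, $*_1,*_2\in\partial X$, and $J$ the augmentation ideal of $\Q\pi_1(X,*_1)$. We write $|\gamma|$ for the free homotopy class of a loop $\gamma$.
\begin{itemize}
\item $\g(X)$ is the $\Q$-span of the classes of free loops, completed for the filtration $F^n=|J^n|$.
\item $P(X)=P(X,*_1,*_2)$ is the $\Q$-span of the classes of paths from $*_1$ to $*_2$, completed for the filtration $F^n=J^n\,\Q\pi_1(X,*_1,*_2)$.
\end{itemize}
Statements about $P(X)$ are meant for every choice of end points. A continuous map induces filtration-preserving linear maps, which we denote by the same letter.

For a loop $x$ and a path $y$ in general position, put
\begin{equation}\label{eq_sigma}
\sigma(x)(y)=\sum_{p\in x\cap y}\epsilon(p,x,y)\,y_{*_1p}\,x_p\,y_{p*_2}.
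\end{equation}
Here $\epsilon$ is the sign of the crossing, and the path on the right follows $y$ as far as $p$, runs once around $x$, and then finishes $y$. This is the Kawazumi--Kuno action on $P(X)$ of the Goldman Lie algebra $\g(X)$, whose bracket is $[x,|y|]=|\sigma(x)(y)|$; see \cite{Goldman,KK2,KK3}. In a product of factors $\gamma-1$, a crossing uses up at most one factor. Hence
\begin{equation}\label{eq_filt}
[F^n,F^m]\subset F^{n+m-2},\quad
\sigma(F^n)(F^m)\subset F^{n+m-2},\quad
\sigma(F^n)(F^0)\subset F^{n-1}.
\end{equation}
So $F^3\g(X)$ is a group under the Baker--Campbell--Hausdorff series $\bch$, and $e^{\sigma(\bch(x,x'))}=e^{\sigma(x)}e^{\sigma(x')}$.

Let $t_c$ be the Dehn twist along $c$. We write $\tor(X)$ for the group of mapping classes generated by the $t_{c_0}$ and the $t_{c_1}t_{c_2}^{-1}$, where $c_0$, respectively $c_1\sqcup c_2$, is the whole boundary of a subsurface. Each $\xi\in\tor(X)$ acts on $P(X)$ as $e^{\sigma(\zeta(\xi))}$ for a unique $\zeta(\xi)\in F^3\g(X)$ (Proposition \ref{prop_zeta}).

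\subsection{Homology cylinders}\label{ss_cylinders}

Fix a surface $\Sigma$ and let $I=[0,1]$. A \emph{homology cobordism} is a compact connected oriented $3$-manifold $M$, with $\partial M$ identified with $\partial(\Sigma\times I)$, such that the two maps $\alpha_i:\Sigma\to M$, $p\mapsto(p,i)$, are isomorphisms on $H_1(\,\cdot\,;\Z)$. Then $H_2(M;\Z)=0$, because this group is free and $\chi(M)=\frac12\chi(\partial M)=\chi(\Sigma)$.

We define $P(M)$ as above, using paths whose ends may slide along the segments $\{*_1\}\times I$ and $\{*_2\}\times I$. By Stallings' theorem \cite{Stallings}, $\alpha_0$ and $\alpha_1$ are filtered isomorphisms $P(\Sigma)\to P(M)$. The \emph{action} of $M$ is
\[
M_*=\alpha_1^{-1}\alpha_0:P(\Sigma)\to P(\Sigma).
\]
If $M\circ M'$ denotes $M$ stacked on top of $M'$, then $(M\circ M')_*=M_*M'_*$.

\begin{df}
A homology cobordism $M$ is a \emph{homology cylinder} if $M_*-\id$ maps $P(\Sigma)$ into $F^2P(\Sigma)$. The diffeomorphism classes, relative to the boundary, of homology cylinders form a monoid $\IC(\Sigma)$.
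\end{df}

Choose disjoint closed disks $D_1,\dots,D_N$ in the interior of $\Sigma$, with $N\geq1$. Let $S$ be the complement of their interiors and $j:S\to\Sigma$ the inclusion. Put $H=S\times[\frac13,\frac23]$, and let $W$ be the closure of its complement in $\Sigma\times I$. The surface $\tS=H\cap W$ consists of two \emph{sheets} $S\times\{\frac13,\frac23\}$ joined by the \emph{tubes} $\partial D_k\times[\frac13,\frac23]$. We use the maps
\[
\kappa:\tS\to S,\ (p,t)\mapsto p,\qquad
\iota_i:S\to\tS,\ p\mapsto(p,\tfrac{1+i}{3})\quad(i=0,1),
\]
which satisfy $\kappa\iota_i=\id$. We orient $\tS$ as a part of $\partial H$, so that $\iota_1$ preserves the orientation and $\iota_0$ reverses it, as in \cite[\S6]{Tsuji}.

For $\xi\in\tor(\tS)$, let $M(S,\xi)$ be the manifold obtained from $W\sqcup H$ by gluing each $p\in\tS\subset H$ to $\xi(p)\in W$. In \cite{Tsuji}, $S$ is written $\Sigma_{\mathrm{st}}$ and this manifold is written $(\Sigma\times I)(e_{\mathrm{st}},\xi)$.

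\begin{df}
For $x\in F^3\g(\tS)$, let $v(x)\in F^3\g(S)$ be the limit of the sequence
\[
v_1=\kappa x,\qquad v_{n+1}=v_n+\kappa\bch(-\iota_1v_n,x).
\]
\end{df}

The limit exists, and it is the only solution of $\kappa\bch(-\iota_1v,x)=0$ in $F^3\g(S)$ (Lemma \ref{lem_v}).

\subsection{Main result}\label{ss_main}

\begin{thm}[Tsuji {\cite[Theorem 1.4]{Tsuji}}]\label{thm_main}
For every $\xi\in\tor(\tS)$, the manifold $M(S,\xi)$ is a homology cylinder, and for all $*_1,*_2\in\partial\Sigma$ we have
\[
M(S,\xi)_*=\exp\sigma\bigl(j\,v(\zeta(\xi))\bigr):P(\Sigma,*_1,*_2)\to P(\Sigma,*_1,*_2).
\]
Every homology cylinder is of this form, and
\[
\tz:\IC(\Sigma)\to(F^3\g(\Sigma),\bch),\qquad M(S,\xi)\mapsto j\,v(\zeta(\xi)),
\]
is a well-defined homomorphism of monoids.
\end{thm}

We keep Tsuji's plan, which is to split off from $\xi$ a factor on the upper sheet, leaving a factor whose logarithm is killed by $\kappa$. The identity that controls the second factor, Lemma \ref{lem_cross} below, is also his \cite[Proposition 6.1(1)]{Tsuji}. He remarks that it can be proved directly, but the proof he gives takes place in a HOMFLY-PT type skein module. It rests on a version for tangles of Turaev's quantization theorem \cite{Turaev}. His proof that $v(x)$ is the unique solution uses, in addition, exponentials in a localized and completed skein algebra. We know of no other proof of the theorem.

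Our observation is that a crossing of two projected curves, lying on the sheets $a,b\in\{0,1\}$, counts in $\tS$ with weight $a+b-1$. The identity then reads
\[
a+b-1=a+(b-1).
\]
We use it as an intertwining relation, which can be exponentiated at once. The existence and the uniqueness of $v(x)$ both come from the contraction principle.

The whole argument is in \S\ref{s_proof}. The two sections before it prove the known facts that the statement presupposes, namely the existence of $\zeta$ and of a presentation $M(S,\xi)$, so that no result of \cite{Tsuji} is assumed. We do not treat the skein-theoretic reformulation of the theorem \cite[Theorem 5.5]{Tsuji} or its applications.

\section{Review of the Goldman Lie algebra}

The following theorem is used only to define $\zeta$.

\begin{thm}[{\cite{KK1,KK2,KK3,MT}}]\label{thm_twist}
Let $c=|\gamma|$ be a simple closed curve on a surface $X$, and put $L(c)=\frac12|(\log\gamma)^2|$. Then $t_c$ acts on $P(X)$ as $e^{\sigma(L(c))}$.
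\end{thm}

The next proposition is due to Kawazumi and Kuno \cite[Theorem 6.2.1]{KK2}. We deduce it from Euler's identity for the cyclic derivatives of \cite{RSS}.

\begin{prop}\label{prop_inj}
If $x,x'\in F^3\g(X)$ and $e^{\sigma(x)}=e^{\sigma(x')}$ on $P(X)$ for all end points, then $x=x'$.
\end{prop}

\begin{proof}
Taking logarithms, it suffices to show that $\sigma$ is injective on $F^1\g(X)$. Choose disjoint proper arcs $c_1,\dots,c_r$ which cut $X$ into a disk. Take generators $g_1,\dots,g_r$ of $\pi_1(X)$ such that $g_i$ crosses $c_i$ once, positively, and misses the other arcs. Cutting at that crossing, write $c_i=c_i'c_i''$ and $g_i=g_i'g_i''$. Define $\partial_ix$ in the completed group ring by
\[
\sigma(x)(c_i)=c_i'g_i''\,(\partial_ix)\,g_i'c_i''.
\]
With $z_i=g_i-1$ we have
\[
\partial_i|z_{i_1}\cdots z_{i_n}|=\sum_{k:\,i_k=i}z_{i_{k+1}}\cdots z_{i_n}z_{i_1}\cdots z_{i_{k-1}}.
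\]
Indeed, with $g$ in place of $z$ this is \eqref{eq_sigma}, and expanding the product gives the stated form. These monomials span $F^n/F^{n+1}$. So the operator $x\mapsto\sum_i|z_i\,\partial_ix|$, which preserves the filtration by \eqref{eq_filt}, is multiplication by $n$ on $F^n/F^{n+1}$. It is therefore injective on $F^1$, and it vanishes whenever $\sigma(x)$ does.
\end{proof}

\begin{prop}\label{prop_zeta}
For each $\xi\in\tor(X)$ there is a unique $\zeta(\xi)\in F^3\g(X)$ such that $\xi$ acts on $P(X)$ as $e^{\sigma(\zeta(\xi))}$.
\end{prop}

\begin{proof}
Modulo $F^3$, the element $L(c)$ depends only on the homology class $\pm[c]$. So for the generators of $\tor(X)$, the elements $L(c_0)$ and $L(c_1)-L(c_2)$ lie in $F^3$. They have the required property by Theorem \ref{thm_twist}, since $[L(c_1),L(c_2)]=0$ for disjoint curves. For products and inverses we use the group law $\bch$. Uniqueness is Proposition \ref{prop_inj}.
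\end{proof}

\section{Homology cylinders}

In this section we show that every homology cylinder has the form $M(S,\xi)$. This is needed only to know that $\tz$ is defined on all of $\IC(\Sigma)$. As in \cite{MM} and \cite[\S4]{Tsuji}, we start from a theorem of Habegger \cite{Habegger}. A published proof is \cite[Lemma 4.11]{AL}.

\begin{thm}\label{thm_habegger}
Let $V$ be a handlebody, and let $M$ be a compact oriented $3$-manifold with the integral homology of $V$ and with $\partial M=\partial V$. Suppose that the maps from $H_1(\partial V;\Z)$ to $H_1(V;\Z)$ and to $H_1(M;\Z)$ have the same kernel. Then $M$ is obtained from $V$, relative to the boundary, by finitely many disjoint Borromean surgeries.
\end{thm}

A Borromean surgery removes a genus three handlebody from the interior and reglues it by a map acting trivially on the homology of its boundary \cite{Matveev,Massuyeau}. By Powell's theorem \cite{Powell}, such a map is a product of twists along separating curves, bounding pair maps $t_{c_1}t_{c_2}^{-1}$, and their inverses.

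The next lemma, with the idea of placing disks beside the crossings of a diagram, comes from \cite[Lemma 4.7]{Tsuji}.

\begin{lemm}\label{lem_embed}
Let $G$ be a finite disjoint union of surfaces embedded in the interior of $\Sigma\times I$. For a suitable choice of the disks $D_k$, we can isotope $G$ into $\tS$.
\end{lemm}

\begin{proof}
Each component of $G$ has boundary, so $G$ is a union of disks and thin bands. Lay the disks horizontally, positive side up, and trade the full twists of the bands for curls. We may then assume that $G$ lies at height $\frac23$, except that the lower band at each crossing dips to height $\frac13$.

Near a crossing, we may take $G$ to be symmetric under reflection in the vertical plane through the core of the upper band. Choose two small disks $D_k$, centred on the projected core of the lower band and exchanged by the reflection. Reroute the lower band inside $\tS$ as follows. It arrives on the upper sheet, descends the first tube while going half way around it, passes under the other band on the lower sheet, and continues along the mirror image of this route.

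Straightening the two half-turns symmetrically carries the new core to the old one. The two bands then differ only by twisting. The reflection preserves both bands and reverses the sense of twisting, so the twisting is zero. Thus the new surface is isotopic to $G$. Finally, add a disk away from the diagram to ensure that $N\geq1$.
\end{proof}

\begin{prop}\label{prop_present}
Every homology cylinder is diffeomorphic to some $M(S,\xi)$ with $\xi\in\tor(\tS)$.
\end{prop}

\begin{proof}
Let $M$ be a homology cylinder and let $V$ be the handlebody $\Sigma\times I$. The kernel of the surjection $H_1(\partial V;\Z)\to H_1(V;\Z)$ is generated by the loops $\partial(c\times I)$, where $c$ is a proper arc in $\Sigma$. Since $\alpha_0c-\alpha_1c\in F^2P(M)$, such a loop vanishes in $F^1/F^2\cong H_1(M;\Q)$, and hence in the free group $H_1(M;\Z)$. We obtain a map $H_1(V;\Z)\to H_1(M;\Z)$. It is an isomorphism because $\alpha_1$ is one, so Theorem \ref{thm_habegger} applies.

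Write each regluing map as a product as in Powell's theorem. From the boundary of each handlebody remove a small open disk missing the curves involved, and let $G$ be the union of what remains. Each separating curve or bounding pair still bounds in $G$, on the side away from the removed disk. So $M$ is obtained by cutting $V$ along each component $G_l$ of $G$ and regluing by some $f_l\in\tor(G_l)$.

By Lemma \ref{lem_embed} we may assume $G\subset\tS$. Then $M=M(S,\xi)$, where $\xi\in\tor(\tS)$ is the identity outside $G$ and is $f_l^{\pm1}$ on $G_l$, according to the side of $G_l$ on which $H$ lies.
\end{proof}

\section{Proof of the main result}\label{s_proof}

We need two lemmas. The first is a standard fixed point argument for the Baker--Campbell--Hausdorff series; compare \cite{EGM}.

\begin{lemm}\label{lem_v}
For $x\in F^3\g(\tS)$, the sequence $v_n$ converges, and its limit is the unique $v\in F^3\g(S)$ with $\kappa\bch(-\iota_1v,x)=0$.
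\end{lemm}

\begin{proof}
For $u\in F^3\g(S)$ put $T(u)=u+\kappa\bch(-\iota_1u,x)$. Since $\kappa\iota_1=\id$, the term $u$ cancels, and $u$ enters $T(u)$ only inside brackets with elements of $F^3$. By \eqref{eq_filt}, $u-u'\in F^n$ implies $T(u)-T(u')\in F^{n+1}$. Thus $T$ is a contraction of the complete space $F^3\g(S)$. It has a unique fixed point, which is the limit of $T^n(0)=v_n$.
\end{proof}

\begin{lemm}\label{lem_cross}
For $x\in\g(\tS)$ and $y\in P(\tS)$, with end points on either sheet, we have
\[
\kappa\,\sigma(x)(y)=\kappa\,\sigma(x)(\iota_1\kappa y)+\kappa\,\sigma(\iota_0\kappa x)(y).
\]
\end{lemm}

\begin{proof}
Both sides are bilinear and continuous, so we may take $x$ to be a loop and $y$ a path. Choose representatives which pass through the tubes along distinct vertical segments, and whose projections $\kappa x$ and $\kappa y$ meet only in transverse double points in the interior of $S$. For such a point $p$, let $C_p$ be its term, sign included, in the sum \eqref{eq_sigma} for $\sigma(\kappa x)(\kappa y)$. Define $a_p,b_p\in\{0,1\}$ by requiring that $x$ pass through $\iota_{a_p}(p)$ and $y$ through $\iota_{b_p}(p)$.

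If $a_p=b_p=1$, then $x$ and $y$ cross over $p$ with the same sign as their projections. If $a_p=b_p=0$, they cross with the opposite sign. If $a_p\neq b_p$, they do not meet over $p$. Therefore
\[
\kappa\,\sigma(x)(y)=\sum_p(a_p+b_p-1)\,C_p.
\]
Replacing $y$ by $\iota_1\kappa y$ keeps the projections and makes every $b_p$ equal to $1$, which gives $\sum_pa_pC_p$. Replacing $x$ by $\iota_0\kappa x$ instead makes every $a_p$ equal to $0$, which gives $\sum_p(b_p-1)C_p$. Adding these two sums proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $M=M(S,\xi)$, $v=v(\zeta(\xi))$ and $w=\bch(-\iota_1v,\zeta(\xi))$.

\smallskip
(Step 1) We compute $\kappa\xi^{-1}\iota_0$ and $\kappa\xi^{-1}\iota_1$ on $P(S)$. By Lemma \ref{lem_v}, $\kappa w=0$. So Lemma \ref{lem_cross} says that
\[
\kappa\,\sigma(w)=D\,\kappa,\qquad\text{where }D=\kappa\,\sigma(w)\,\iota_1:P(S)\to P(S).
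\]
Both $\sigma(w)$ and $D$ raise the filtration, so we may exponentiate this relation. Since $\xi=e^{\sigma(\iota_1v)}e^{\sigma(w)}$ on $P(\tS)$, we get
\[
\kappa\,\xi^{-1}=\kappa\,e^{-\sigma(w)}e^{-\sigma(\iota_1v)}=e^{-D}\,\kappa\,e^{-\sigma(\iota_1v)}.
\]
The sheets are disjoint, so $\sigma(\iota_1v)\iota_0=0$. The embedding $\iota_1$ preserves the orientation, so $\sigma(\iota_1v)\iota_1=\iota_1\sigma(v)$. Hence
\begin{equation}\label{eq_two}
\kappa\,\xi^{-1}\iota_0=e^{-D},\qquad
\kappa\,\xi^{-1}\iota_1=e^{-D}e^{-\sigma(v)}.
\end{equation}

\smallskip
(Step 2) We compute $M_*$. As $\xi$ acts trivially on $H_1(\tS;\Z)$, the Mayer--Vietoris sequence identifies $H_1(M;\Z)$ with $H_1(\Sigma\times I;\Z)$, compatibly with the maps from $H_1(W;\Z)$. So $M$ is a homology cobordism.

Let $h:S\to H\subset M$ be the map $p\mapsto(p,\frac12)$. For $p\in S$, slide $\alpha_i(p)$ vertically in $W$ to $\iota_i(p)$. This point is glued to $\xi^{-1}\iota_i(p)\in H$, which we slide vertically in $H$ to height $\frac12$. A point $*\in\partial\Sigma$ stays on $\{*\}\times I$ throughout. This homotopy shows that
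\[
\alpha_i\,j=h\,\kappa\,\xi^{-1}\iota_i:P(S)\to P(M)\qquad(i=0,1).
\]
By \eqref{eq_two}, and because $j$ is an orientation-preserving embedding,
\[
\alpha_0\,j=h\,e^{-D}=\alpha_1\,j\,e^{\sigma(v)}=\alpha_1\,e^{\sigma(jv)}\,j.
\]
Any path in $\Sigma$ can be pushed off the disks, so $j$ has dense image in $P(\Sigma)$. Thus
\[
M_*=\alpha_1^{-1}\alpha_0=e^{\sigma(jv)},
\]
which is the formula. Since $jv\in F^3$, it follows from \eqref{eq_filt} that $M$ is a homology cylinder.

\smallskip
(Step 3) By Proposition \ref{prop_present}, any homology cylinder $M$ has a presentation $M(S,\xi)$. By (Step 2) and Proposition \ref{prop_inj}, the element $j\,v(\zeta(\xi))$ is determined by $M_*$. So $\tz$ is well defined on $\IC(\Sigma)$, and $\tz(\Sigma\times I)=0$. For two homology cylinders $M$ and $M'$ we have
\[
e^{\sigma(\tz(M\circ M'))}=M_*M'_*=e^{\sigma(\bch(\tz(M),\tz(M')))}.
\]
Proposition \ref{prop_inj} now gives $\tz(M\circ M')=\bch(\tz(M),\tz(M'))$.
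\end{proof}

\end{document}
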